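\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amssymb,amsthm,amsfonts}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{theoremn}{Theorem}[section]
\newtheorem{lemman}[theoremn]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theoremn]{Remark}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[A short proof of the extended ZJ-theorem]{A short proof of the ZJ-theorem for strongly closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a $p$-stable group, $p$ odd, in which $O_p(G)$ contains its centralizer, and let $D$ be a strongly closed subgroup of a Sylow $p$-subgroup of $G$. K{\i}zmaz extended Glauberman's ZJ-theorem by showing that $Z(J_o(D))$, $\Omega(Z(J_r(D)))$ and $\Omega(Z(J_e(D)))$ are normal in $G$. We give short, self-contained proofs of this theorem and of the replacement theorem behind it. First, we replace Glauberman's commutator calculation by the parallelogram law in a group of class two. Second, we deduce normality from one extremal choice and Sylow's theorem.
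\end{abstract}

\maketitle

\section{Introduction}

All groups in this article are finite. Let $K$ be a $p$-group. We denote by $\mathcal A_o(K)$ the set of its abelian subgroups of largest order, by $\mathcal A_r(K)$ the set of its abelian subgroups of largest rank, and by $\mathcal A_e(K)$ the set of its elementary abelian subgroups of largest order. For $x\in\{o,r,e\}$, put
$$J_x(K)=\langle A\mid A\in\mathcal A_x(K)\rangle \qquad\text{and}\qquad I_x(K)=\bigcap_{A\in\mathcal A_x(K)}A .$$
The groups $J_x(K)$ are the three Thompson subgroups of $K$. The subgroup generated by the elements of order $p$ in $K$ is written $\Omega(K)$. We use the conventions $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$ and $[g,h,k]=[[g,h],k]$.

Thompson \cite{Thm} showed how to replace a member of $\mathcal A_o(K)$ by one that is normalized by a given abelian normal subgroup. For odd $p$, Glauberman \cite[Theorem 4.1]{Gla} extended this process to certain normal subgroups of class two, and used it to prove his ZJ-theorem.

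\begin{theorem*}[Glauberman]
If $p$ is odd, $G$ is $p$-stable and $C_G(O_p(G))\leq O_p(G)$, then $Z(J_o(P))\unlhd G$ for $P\in Syl_p(G)$.
\end{theorem*}

K{\i}zmaz \cite[Theorems A and B]{Kiz} generalized both of Glauberman's results, and our purpose is to give simpler proofs of his two theorems. The first is a replacement theorem.

\begin{theorem}\label{A}
Let $A$ and $B$ be subgroups of a $p$-group $S$, where $p$ is odd. Assume that $A$ is abelian, contains $B'$ and normalizes $B$, and that $B$ does not normalize $A$. Then $S$ has an abelian subgroup $A^*$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $|A^*|=|A|$;
\item $A\cap B<A^*\cap B$;
\item $A^*$ normalizes $A$ and lies in the normal closure of $A$ in $S$;
\item $\exp(A^*)$ divides $\exp(A)$, and $\operatorname{rank}(A^*)\geq \operatorname{rank}(A)$.
\end{enumerate}
\end{theorem}

The statement in \cite{Kiz} also requires $B$ to have class at most $2$. This is known to be unnecessary (see \cite[Theorem 3.1]{All}), and we do not assume it.

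\begin{definition*}
Following \cite{Gla2} and \cite{Kiz}, we call $G$ \textbf{$p$-stable} if $gC_G(U)\in O_p(N_G(U)/C_G(U))$ for every $p$-subgroup $U$ and every $g\in N_G(U)$ with $[U,g,g]=1$. A subset $D$ of $P\in Syl_p(G)$ is \textbf{strongly closed} in $P$ if $D^g\cap P\subseteq D$ for all $g\in G$.
\end{definition*}

The second theorem is the extended ZJ-theorem.

\begin{theorem}\label{B}
Let $G$ be a $p$-stable group with $C_G(O_p(G))\leq O_p(G)$, where $p$ is odd, and let $P\in Syl_p(G)$. For every subgroup $D$ that is strongly closed in $P$, the groups $Z(J_o(D))$, $\Omega(Z(J_r(D)))$ and $\Omega(Z(J_e(D)))$ are normal in $G$.
\end{theorem}

The closest earlier work, and the simplest earlier proof of these theorems that we know, is due to Allcock \cite{All}; see also his note \cite{All2} on the basic case. Glauberman and Solomon \cite{GS} have a very short proof of an analogous theorem (see also \cite{Fla}), but it concerns a different characteristic subgroup and does not give Theorem \ref{B}. Our proof is simpler than those of \cite{Kiz} and \cite{All} in two respects.

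The first concerns the hard step of the replacement theorem, which is to show that $[A,b]$ is abelian for a suitable $b\in B$. This is the reason that the ZJ-theorem is said to involve ``highly nontrivial commutator arguments'' \cite{Fla}. In \cite[Lemma 2.1]{Kiz}, which follows Glauberman, it is deduced from $[B,A,A,A]=1$ by the Hall--Witt identity. In \cite[Lemma 3.2]{All} it is deduced from $[b,A,A,A]=1$ by the three subgroups lemma and a series of expansions of iterated commutators. We need neither calculation. The groups $A$, $A^b$ and $A^{b^{-1}}$ are abelian, and the parallelogram law shows at once that $[A,b]$ is abelian too.

The second concerns the passage to Theorem \ref{B}. Both earlier proofs factorize $G$ by a Frattini argument, and then work with a second subgroup of ZJ type inside an auxiliary normal subgroup. We instead make the extremal choice among all $G$-conjugates of the members of $\mathcal A_x(D)$, after which Sylow's theorem finishes the proof.

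The other ingredients come from earlier work. The construction of $A^*$ inside $AA^b$ goes back to Isaacs \cite{Isc} and is used in both \cite{Kiz} and \cite{All}. The latter also reports related notes of Gagola and unpublished work of Goldschmidt, Isaacs and Passman, which we have not seen. Our choice of $b$, the count for the rank, and the use of the intersections $I_x(K)$ follow \cite{All}. So does the use of elements that are central modulo a normal subgroup of $G$, which Allcock traces to Stellmacher \cite{Ste}. Regarding the conjugates of $A$ by powers of $b$ as a one-parameter family is in the spirit of Alperin and Glauberman \cite{AG}. No result of these papers is assumed below.

\section{The proof of Theorem \ref{A}}

Recall that in a group of class at most $2$, the commutator $[g,h]$ is central and multiplicative in each variable, and $(gh)^n=g^nh^n[h,g]^{n(n-1)/2}$. We record two consequences, of which the first is the parallelogram law.

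\begin{lemman}\label{class two}
Let $H$ be a group of class at most $2$, and let $x,y,u,v\in H$.
\begin{enumerate}[label=(\alph*)]
\item $[xu,yv]\,[xu^{-1},yv^{-1}]=[x,y]^2\,[u,v]^2$.
\item If $n$ is odd and $x^n=y^n=1$, then $(xy)^n=1$.
\end{enumerate}
\end{lemman}

\begin{proof}[\textbf{Proof}]
The two factors on the left of (a) are $[x,y][u,v]\,([x,v][u,y])^{\pm1}$. In (b), we have $(xy)^n=[y^n,x]^{(n-1)/2}=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
The group $N=N_{AB}(A)$ is proper in the $p$-group $AB$, so it is normalized by some $b\in AB\setminus N$. As $A\leq N$, we may take $b\in B$. Set
$$H=AA^b,\qquad Y=A\cap A^b,\qquad A^*=Y[A,b],$$
where $[A,b]=\langle [x,b]\mid x\in A\rangle$. Since $A$ and $A^b$ are abelian normal subgroups of $N$, the product $H$ is a subgroup of $N$ and $H'\leq Y\leq Z(H)$. Thus Lemma \ref{class two} applies to $H$. Moreover $[A,b]\leq H\cap B$, so $A^*$ is a subgroup of $H$, which gives (c). The group $A\cap B$ contains $B'$ and so is normalized by $b$. Hence
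$$B'\leq A\cap B\leq Y\leq Z(H).$$

We now show that $A^*$ is abelian. Let $x,y\in A$, and put $u=[x,b]$ and $v=[y,b]$. Then $x^b=xu$. Conjugating this equation by $b^{-1}$ and using $u\in B$, we get
$$x^{b^{-1}}=x\,(u^{-1})^{b^{-1}}\in xu^{-1}B'.$$
In the same way, $y^b=yv$ and $y^{b^{-1}}\in yv^{-1}B'$. Since $x$ and $y$ commute and $B'\leq Z(H)$, the parallelogram law yields
$$1=[x^b,y^b]\,[x^{b^{-1}},y^{b^{-1}}]=[xu,yv]\,[xu^{-1},yv^{-1}]=[u,v]^2 .$$
As $p$ is odd, $[u,v]=1$. So $[A,b]$ is abelian, and therefore so is $A^*$.

The equations $x^b=x[x,b]$ show that $AA^*=AA^b$. Also $A\cap A^*=Y(A\cap[A,b])=Y=A\cap A^b$, because $A\cap B\leq Y$. Comparing orders gives $|A^*|=|A^b|$, which is (a). The group $A^*\cap B$ contains both $A\cap B$ and $[A,b]$, and $[A,b]\nleq A$ since $b\notin N$. This proves (b).

By Lemma \ref{class two}(b), the exponent of $H=AA^b$, and hence that of $A^*$, divides $\exp(A)$. Finally, let $E=\Omega(A)$ and $F=\Omega(A^*)$. For $x\in E$, the same lemma shows that $[x,b]=x^{-1}x^b$ lies in $F$. Thus $EE^b\subseteq EF$. As $E\cap E^b\leq\Omega(Y)\leq F$, we obtain
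$$|E||F|=|EF|\,|E\cap F|\geq |EE^b|\,|E\cap E^b|=|E|^2 .$$
So $|F|\geq|E|$, that is, $\operatorname{rank}(A^*)\geq\operatorname{rank}(A)$.
\end{proof}

\section{The proof of Theorem \ref{B}}

We begin by writing the three subgroups of Theorem \ref{B} as intersections, as in \cite[Lemma 2.1 and Theorem 5.3]{All}. Two of them coincide.

\begin{lemman}\label{intersections}
For every $p$-group $K$,
$$Z(J_o(K))=I_o(K)\qquad\text{and}\qquad \Omega(Z(J_r(K)))=\Omega(Z(J_e(K)))=I_e(K).$$
\end{lemman}

\begin{proof}[\textbf{Proof}]
Clearly $I_o(K)\leq Z(J_o(K))$. If $z\in Z(J_o(K))$ and $A\in\mathcal A_o(K)$, then $\langle A,z\rangle$ is abelian, so $z\in A$. This proves the first equality.

An abelian $p$-group $A$ has the same rank as $\Omega(A)$. Hence $\mathcal A_e(K)\subseteq\mathcal A_r(K)$, and each member of $\mathcal A_r(K)$ contains a member of $\mathcal A_e(K)$. Let $x\in\{r,e\}$. The elementary abelian group $I_e(K)$ lies in every member of $\mathcal A_x(K)$, and so in $\Omega(Z(J_x(K)))$. Conversely, if $z\in\Omega(Z(J_x(K)))$ and $A\in\mathcal A_e(K)$, then $\langle A,z\rangle$ is elementary abelian, so $z\in A$.
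\end{proof}

The main step does not require the hypothesis on $C_G(O_p(G))$.

\begin{theoremn}\label{main}
Let $G$ be a $p$-stable group with $p$ odd, let $K\unlhd P\in Syl_p(G)$, and let $x\in\{o,e\}$. Write $\mathcal F$ for the set of all $G$-conjugates of members of $\mathcal A_x(K)$. If every member of $\mathcal F$ that lies in $P$ lies in $K$, then $I_x(K)\cap O_p(G)\unlhd G$.
\end{theoremn}

\begin{proof}[\textbf{Proof}]
Put $I=I_x(K)$ and $Q=O_p(G)$. Then $I\unlhd P$. By hypothesis, a member of $\mathcal F$ that lies in $P$ belongs to $\mathcal A_x(K)$, and so contains $I$. The subgroup
$$W=Q\cap\bigcap_{A\in\mathcal F}A$$
is normal in $G$ and lies in $I\cap Q$. We assume that $W<I\cap Q$ and derive a contradiction.

The nontrivial normal subgroup $(I\cap Q)/W$ of $Q/W$ meets $Z(Q/W)$ nontrivially. Choose $z\in (I\cap Q)\setminus W$ with $zW\in Z(Q/W)$, and let $B=\langle z^g\mid g\in G\rangle\leq Q$. Since $Z(Q/W)$ is normal in $G/W$, it contains the image of $B$, and so $B'\leq W$. Thus every member of $\mathcal F$ contains $B'$. As $z\notin W$, some member of $\mathcal F$ does not contain $B$. Among such members, choose $A$ with $|A\cap B|$ as large as possible.

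We claim that $B$ normalizes $A$. Suppose not. We have $A\in\mathcal A_x(K^h)$ for some $h\in G$, and we apply Theorem \ref{A} with $S=P^h$. The resulting group $A^*$ lies in $K^h$ by (c), so $A^*\in\mathcal A_x(K^h)\subseteq\mathcal F$ by (a) and (d). Now (b) and the choice of $A$ force $B\leq A^*$. But $A^*$ normalizes $A$ by (c), and the claim follows.

Therefore $[B,A,A]\leq[A,A]=1$. Writing $C=C_G(B)$, we get $AC/C\leq O_p(G/C)$ by $p$-stability. Let $g\in G$. Then
$$A^gC/C\leq O_p(G/C)\leq PC/C,$$
so $A^g$ is a $p$-subgroup of $CP$. By Sylow's theorem in $CP$, there is $c\in C$ with $A^{gc}\leq P$. Hence $z\in I\leq A^{gc}$, and as $c$ centralizes $z$, we get $z\in A^g$. This holds for all $g\in G$, so $A$ contains every conjugate of $z$. Thus $B\leq A$, contrary to the choice of $A$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
By Lemma \ref{intersections}, it suffices to show that $I=I_x(D)$ is normal in $G$ for $x\in\{o,e\}$. Put $Q=O_p(G)$. Since $D$ is strongly closed in $P$, it is normal in $P$ and Theorem \ref{main} applies with $K=D$. So $I\cap Q\unlhd G$.

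As $I$ is an abelian normal subgroup of $P$, we have $[Q,I,I]=1$. By $p$-stability, the image of $I$ in $G/C_G(Q)$ lies in $O_p(G/C_G(Q))$. This group is $Q/C_G(Q)$, because $C_G(Q)\leq Q$. Hence $I=I\cap Q\unlhd G$.
\end{proof}

\begin{remark}
Theorem \ref{main} also gives the version for strongly closed subsets, \cite[Theorem 3.6]{Kiz}, which is used there for control of fusion. Let $G$ be $p$-stable with $p$ odd, let $D$ be a strongly closed subset of $P$, and put $K=\langle D\rangle$. Suppose that $D$ contains every member of $\mathcal A_x(K)$. If $x\in\{o,e\}$, then Theorem \ref{main} applies, so $I_x(K)\cap R\unlhd G$ for every normal $p$-subgroup $R$ of $G$. The case $x=r$ reduces to $x=e$ by Lemma \ref{intersections} and the inclusion $\mathcal A_e(K)\subseteq\mathcal A_r(K)$.
\end{remark}

\end{document}
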